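\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Recognizing Universal Fans Is coNP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete polyhedral fan with $n$ cells is \emph{universal} if, for any $n$ points, the cells can be translated to the points, one to each, so that they cover the space. Jaume and Rote proved that recursively regular fans are universal and asked for a characterization of the universal fans. We prove that recognizing universal fans is coNP-hard in every fixed dimension $d\ge3$. Hence no condition with efficiently checkable certificates characterizes them, unless $\mathrm{NP}=\mathrm{coNP}$. The range of dimensions is best possible. The proof establishes universality beyond recursive regularity by a fixed-point argument, and it excludes covering assignments by an area inequality.
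\end{abstract}

\section{Introduction}

The cells of a complete fan can be regarded as floodlights that illuminate the space from a common apex. If the floodlights must be moved to prescribed positions without being rotated, the only freedom left is the choice of which one goes where. This article is about the fans for which a good choice always exists.

\subsection{Fans and covering assignments}

A \emph{fan} is a face-to-face complex of polyhedral cones. Our fans are full-dimensional and have a convex ground set. Their maximal cones are \emph{cells}, and the common facets of two cells are \emph{walls}. A fan is \emph{complete} if its ground set is $\R^d$.

We record a floodlight placed at $-q$ by the point $q$. Thus an assignment of points $q_i$ to the cells $C_i$ of a complete fan is \emph{covering} if every $x\in\R^d$ satisfies $q_i-x\in C_i$ for some $i$. A complete fan with $n$ cells is \emph{universal} if every set of $n$ points has a one-to-one covering assignment. Covering is a closed condition, so it makes no difference to allow multisets.

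Every covering assignment satisfies the \emph{overlapping conditions}~\cite{JR}: if $C_i$ and $C_j$ share a wall and the linear form $\omega$ is nonpositive on $C_i$ and nonnegative on $C_j$, then $\omega(q_i)\le\omega(q_j)$.

\subsection{Regular and recursively regular fans}

A fan is \emph{regular} if its cells are the domains of linearity of a convex function. Galperin and Galperin~\cite{GG} showed that complete regular fans are universal. This includes all complete fans in the plane; see also~\cite{Bose}. Rote gave a proof with the power diagrams of~\cite{AHA}, and Karasev~\cite{Kar} studied related assignment problems for convex partitions. A fan is \emph{recursively regular} if it arises by repeatedly subdividing cells in a regular way.

\begin{theorem}[Jaume and Rote \cite{JR}]\label{thm:JR}
Complete recursively regular fans are universal.
\end{theorem}

Jaume and Rote also showed that recursive regularity can be tested in polynomial time, and that the absence of visibility cycles is necessary but not sufficient for universality. They posed the problem of characterizing the universal fans and proposed recursive regularity as the answer.

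\subsection{Our contribution}

We show that this problem has no efficiently verifiable answer, under a standard assumption. Fans are given by rational inequalities for their cells.

\begin{theorem}\label{thm:main}
For every fixed $d\ge3$, deciding whether a complete fan in $\R^d$ is universal is $\mathrm{coNP}$-hard. The problem belongs to $\Pi_2^p$.
\end{theorem}

\begin{corollary}
Let $d\ge3$. Unless $\mathrm{NP}=\mathrm{coNP}$, every sufficient condition for universality in $\R^d$ that has certificates checkable in polynomial time fails for infinitely many universal fans.
\end{corollary}

The reduction starts from \textsc{Betweenness}. An instance is a list of triples $(i,j,l)$ from a finite set, and a solution is a linear order in which $j$ lies between $i$ and $l$ for each triple. Deciding whether a solution exists is NP-complete~\cite{Op}.

\begin{theorem}\label{thm:red}
From an instance $I$ of \textsc{Betweenness} one can construct in polynomial time a complete fan $\F$ in $\R^3$ with the following properties.
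\begin{enumerate}[(i)]
\item If $I$ has no solution, then $\F$ is universal.
\item If $I$ has a solution, then there is a point set for which no assignment satisfies the overlapping conditions.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:JR} does not suffice for part (i), so Section~\ref{sec:thr} gives a more flexible criterion. Section~\ref{sec:con} encodes $I$ in a fan $\cS$ that differs from a regular fan by the tilt of one wall. Sections~\ref{sec:no} and~\ref{sec:yes} treat the two kinds of instances, and Section~\ref{sec:end} concludes the proofs.

Three of our tools have close precedents. The fixed-point argument is of the kind used for assignment markets~\cite{Gale}. The approximation of a hierarchical partition by a regular one is due to Akopyan and Karasev~\cite{AK}. The area argument is a variant of the concavity argument by which Kenyon~\cite{Ken} shows that a convex tiling with given combinatorics and edge directions is determined by its areas.

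\section{Universality from thresholds}\label{sec:thr}

Consider a fan with ground set $K$ and cells $C_i$, $i\in V$. We call it \emph{strongly universal} if, for all positive integers $k_i$, every multiset $Q$ of $\sum k_i$ points can be split into parts $Q_i$ of sizes $k_i$ such that, for every $x$,
\[
Q-x\subset K\quad\Longrightarrow\quad Q_i-x\subset C_i\ \text{ for some } i .
\]
A complete strongly universal fan is universal. Splitting $Q$ in two stages gives the following fact.

\begin{lemma}\label{lem:comp}
If a fan has a strongly universal coarsening, and its restriction to each cell of the coarsening is strongly universal, then it is strongly universal.
\end{lemma}

Let $G$ be the graph on $V$ whose edges are the walls. Fix nonzero linear forms $\omega_{ij}=-\omega_{ji}$ that vanish on the walls, with $\omega_{ij}\le0$ on $C_i$. \emph{Thresholds} are numbers $h_{ij}=-h_{ji}$ on the edges of $G$. Given thresholds and a point $x$, draw the arc $i\to j$ if $h_{ij}<\omega_{ij}(x)$. A \emph{sink at $x$} is a cell with no outgoing arc, and a \emph{source at $x$} is a cell with no incoming arc. For \emph{weights} $w\in\R^V$ put $\osc w=\max w-\min w$.

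\begin{lemma}\label{lem:fix}
Suppose that thresholds $h(w)$ depend continuously on $w\in\R^V$, that
\[
|h_{ij}(w)-(w_j-w_i)|\le \frac{\osc w}{2|V|},
\]
and that for every $w$ there are a sink and a source at every point. Then the fan is strongly universal.
\end{lemma}

\begin{proof}
Fix $Q$ and $k=(k_i)$, and take $\Lambda$ large. If $\osc w\ge\Lambda$, some edge has $w_j-w_i\ge\osc w/|V|$. Then $j$ is neither a minimizer of $w$ nor a sink at any $q\in Q$.

For $w\in[0,2\Lambda]^V$, allow $q$ to go to the sinks at $q$ if $\osc w\le\Lambda$, and to the minimizers of $w$ if $\osc w\ge\Lambda$. The load vectors of the allowed fractional assignments form a nonempty convex set $Y(w)$, and $Y$ has a closed graph. Kakutani's theorem gives $w$ and $y\in Y(w)$ such that $w$ maximizes $\langle w,y-k\rangle$ over the cube. If $y\ne k$, an overloaded cell has weight $2\Lambda$ and an underloaded one has weight $0$. But then the overloaded cell receives nothing. Hence $y=k$.

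Every cell has positive load, so $\osc w<\Lambda$ and only sinks are used. By the integrality of bipartite matchings, the assignment can be made integral. If $i$ is a source at $x$, then $\omega_{ij}(q)\le h_{ij}\le\omega_{ij}(x)$ for all $q\in Q_i$ and all neighbors $j$. Together with $q-x\in K$, this gives $q-x\in C_i$.
\end{proof}

For the regular fan of a maximum of linear forms $v_i$, take $\omega_{ij}=v_j-v_i$ and $h_{ij}=w_j-w_i$. The extreme values of $w_i-v_i(x)$ give a sink and a source. Thus regular fans are strongly universal, and Lemma~\ref{lem:comp} recovers Theorem~\ref{thm:JR}.

\section{The fan of an instance}\label{sec:con}

Let $m$ be the size of the instance $I$. We use parameters
\[
\kappa\gg\sigma\gg\lambda\gg\nu\gg\eta\gg1/N\gg\eps\gg\zeta\gg\xi .
\]
The first six have the form $m^{-C}$ and the last three the form $2^{-m^C}$. Each constant $C$ is sufficiently large in terms of the earlier ones, and $N$ is a fourth power. The notation $O^*(\cdot)$ hides a polynomial factor in $m$ that may depend on the choice of $\kappa,\sigma,\lambda,\nu$, but not on the later parameters.

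\subsection{A line arrangement}

Take a real unknown $u_i$ for each element and put $y_{ij}=u_j-u_i-1$. Each triple $(i,j,l)$ gives two \emph{clauses}, $(y_{ij},y_{lj})$ and $(y_{ji},y_{jl})$. If $I$ has a solution and $u_i$ is twice the rank of $i$, then every clause has a member that is at least $1$. If $I$ has no solution, then for every real $u$ some clause has both members at most $-1$.

For each clause $(y,y')$ and each $A\in\{1,2\}$ we form a \emph{gadget}, with ten \emph{values}
\[
(\alpha_{-2},\dots,\alpha_2)=(A,A,y,A,A),\qquad
(\beta_{-2},\dots,\beta_2)=(1,1,y',1,1).
\]
Give every $\alpha_i$ and every $-\beta_j$ an unknown of its own. With auxiliary unknowns, these can be defined in terms of $u$ by a system $\Sigma$ of equations of the types $z=0$, $z=1$ and $z+z'=2z''$. Indeed, two equations of the last type express $z_1+z_2=z_3+z_4$.

Let $X,Y,Z$ be the coordinates of $\R^3$, and let $o=(1,1,0)$. We draw the following lines in the plane $Z=1$, identifying each with the linear form that is listed.
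\begin{itemize}
\item The two \emph{verticals} $X-Z$ and $X-2Z$.
\item For each unknown, a \emph{carrier} $X+4Y-rZ$ with $r\in[50R,51R]$.
\item For each equation $z+z'=2z''$, three lines $X+sY-r_sZ$, $s=1,2,3$, through a point of $[10R,11R]^2$.
\item For each gadget, ten \emph{needles} $p_i=p-i\nu Z$ and $\bar p_j=\bar p-j\nu Z$, where $-2\le i,j\le2$. Here $p=X-(1-\lambda)Y-rZ$ and $\bar p=(1+\lambda)Y-X-\bar rZ$ vanish at a \emph{center} in $[10R,11R]^2$. Note that $p(o)=\bar p(o)=\lambda$.
\item A \emph{spare line} $X-2Y-rZ$ with $r\in[0,R]$.
\end{itemize}
To \emph{tie} two lines is to add the \emph{horizontal} $Y-rZ$ through their crossing. For an equation $z=0$ or $z=1$, tie the carrier of $z$ to $X-Z$ or $X-2Z$, respectively. For $z+z'=2z''$, tie the lines with $s=1,3,2$ to the carriers of $z,z',z''$. Tie $p_i$ and $\bar p_j$ to the carriers of $\alpha_i$ and $-\beta_j$. All these \emph{intended triple points} lie in the box $B=[\frac12,30R]^2$. The number $R$ is polynomial in $m$ and is fixed before $\kappa$. The free intercepts, points and centers are integral and generic, as specified in Appendix~\ref{app:shape}.

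A labeling $(z_\ell)$ of the lines by real numbers is \emph{consistent} if it is $0$ on the horizontals and on $X-Z$, is $1$ on $X-2Z$, and satisfies at each intended triple point the same linear relation as the three forms. By construction, a consistent labeling is the same thing as a solution of $\Sigma$ together with an arbitrary label of the spare line. The needles $p_i$ and $\bar p_j$ then have the labels $\alpha_i$ and $\beta_j$.

\subsection{A regular fan and its perturbation}

Let $e_1=(1,0,0)$ and $e_2=(0,1,0)$. Summing over all lines, put
\[
\Phi=\sum_\ell\bigl(|\ell|-|\ell(e_1)|\,X-|\ell(e_2)|\,Y\bigr).
\]
With $\delta=2\sigma/(1-\sigma)$, define
\[
v_{a'}=-X,\quad v_{b'}=-Y,\quad v_c=-Z,\quad
v_a=-(1+\delta)X-2Z,\quad v_b=-Y-2Z .
\]
Let $E$ be the plane $X+Y+Z=1$, and let $K$ be the cone over the triangle $X\ge-2$, $Y\ge-3$, $Z\ge-2$ in $E$. The maximum of $\kappa\Phi$ and these five forms defines a regular fan $\cS_0$ on $K$. We write $V$ for its set of cells, $G$ for its graph, and $v_i$ for the form of the cell $i$. The cells $a',a,b,b'$ are \emph{outer}. The cells that come from $\kappa\Phi$ are \emph{inner}, and their union is the \emph{inner region}.

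In $E$ the picture is close to a parallelogram with one diagonal and four outgoing edges. One half of the parallelogram is $c$, and the other half holds the arrangement. The details are in the next lemma, which is proved in Appendix~\ref{app:shape}.

\begin{lemma}\label{lem:shape}
The fan $\cS_0$ has the following properties.
\begin{enumerate}[(i)]
\item Apart from the rays $e_1,e_2$, the inner region lies in $Z>0$. In the plane $Z=1$ it contains $B+\R_{\ge0}e_1$ and $B+\R_{\ge0}e_2$.
\item The cells along $\partial K$ are $a',a,b,b'$, in this cyclic order. They are separated by four walls, the \emph{legs}. The neighbors of $a$ are $a',b,c$, and those of $b$ are $b',a,c$. The non-inner cells at $e_2$ are $a',a,c$, and those at $e_1$ are $b',b,c$.
\item Every other interior ray either lies in exactly three cells, or is a simple crossing or an intended triple point in the interior of the inner region.
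\item The needles of a gadget bound a $4\times4$ grid of cells. Needles of different gadgets do not meet in the inner region.
\item In the plane $Z=1$, the direction $o$ enters $c$ through every wall between $c$ and an inner cell, at an angle much larger than $\lambda$.
\end{enumerate}
\end{lemma}

The fan $\cS$ is obtained by turning the leg $ab$ about the ray common to $a,b,c$. It has the same graph $G$, and its wall forms are
\[
\omega_{ab}=v_b-v_a+\eps(v_c-v_a),\qquad \omega_{ij}=v_j-v_i\ \text{ on the other edges}.
\]

\subsection{Flat weights}

Weights are \emph{affine} on a set of cells if $w_i=v_i(x)+r$ on that set, for some $x\in\R^3$ and $r\in\R$. They are \emph{flat} if they are affine on the cells around each interior ray. The four outer forms are affinely independent. We can therefore \emph{normalize} any weights, by subtracting affine weights so that they vanish on the outer cells. Let $t(w)$ be the normalized weight of $c$. Explicitly, with $\mu=(1+\delta)/\delta$ and $\mu'=\mu-\frac12>0$,
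\begin{equation}\label{eq:t}
w_c-w_a=t(w)-\mu(w_a-w_{a'})-\mu'(w_{b'}-w_b).
\end{equation}
We say that $w$ \emph{realizes} a labeling at a wall between inner cells, lying on the line $\ell$, if crossing the wall towards $\ell>0$ changes $w$ by
\begin{equation}\label{eq:jump}
2\kappa\bigl(\ell(o)+\sigma z_\ell\bigr).
\end{equation}

\begin{lemma}\label{lem:flat}
Flat weights with $t=1$ realize some consistent labeling at all walls meeting $B$. Conversely, every solution of $\Sigma$ with $|u_i|\le 2m$ extends to a consistent labeling that is realized at all walls between inner cells by normalized flat weights with $t=1$. These satisfy $w_i\ge\frac12$ on the inner cells, and $\sigma|z_\ell|\le\frac12$ for all $\ell$.
\end{lemma}

\begin{proof}
Across a wall on $\ell$, the form $v_i$ changes by $2\kappa\ell$. If $w_i=v_i(x)+r$ around a ray, the jump of $w$ there is thus $2\kappa\ell(x)$. So the jumps of flat weights are constant along $\ell$ within $B$ and within the two half-strips of Lemma~\ref{lem:shape}(i). At triple points they obey the relations of the forms. Define $z_\ell$ by~\eqref{eq:jump}, and normalize $w$. Solving for $x$ and $r$ from the three non-inner cells gives, modulo the ray in question,
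\begin{equation}\label{eq:corner}
x=o,\ r=1\ \text{ at }e_1,\qquad x=o-\sigma(1,0,1),\ r=1-\sigma\ \text{ at }e_2 .
\end{equation}
The horizontals pass through $e_1$ and the verticals through $e_2$, so they have the prescribed labels.

For the converse, let $w$ be $0$ on the outer cells and $1$ on $c$. On an inner cell put
\[
w_i=1+v_i(o)+\sigma\Bigl(r_0+\kappa\sum_\ell \operatorname{sign}(\ell|_{C_i})\,z_\ell\Bigr).
\]
The jumps agree with~\eqref{eq:corner}, so flatness at $e_1$ and at $e_2$ amounts to one equation each. The spare line separates $e_1$ from $e_2$. Hence these two equations determine $r_0=O(1)$ and the spare label, which is $O(1/\kappa)$. The stated bounds follow. Flatness at crossings follows from consistency, and at a ray with three cells it is automatic.
\end{proof}

A \emph{pit} of depth $D$ is an inner cell whose weight is lower than that of each neighbor by more than $D$. A \emph{peak} is defined symmetrically. A cell is \emph{bent} if the weights are not affine on the set consisting of the cell and its neighbors.

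\begin{lemma}\label{lem:pit}
If $I$ has no solution, then all normalized flat weights with $t=1$ have a pit and a peak of depth $\kappa\sigma$, such that these two cells and all their neighbors are bent.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flat}, some clause has $y,y'\le-1$. Take its gadget with $A-y\ne1-y'$. Let $[i,j]$ be the cell between $p_i,p_{i+1}$ and $\bar p_j,\bar p_{j+1}$. By~\eqref{eq:jump}, the cell $[0,0]$ is a pit and $[-1,-1]$ is a peak.

If $[i,j]$ is not bent, there is $x$ with $\ell(x)=\lambda+\sigma z_\ell$ for its four sides. Since $p_{i+1}-p_i=\bar p_{j+1}-\bar p_j$, it follows that $\alpha_{i+1}-\alpha_i=\beta_{j+1}-\beta_j$. The two sequences of differences are $(0,y-A,A-y,0)$ and $(0,y'-1,1-y',0)$. So all cells of the grid other than its four corners are bent.
\end{proof}

In the first assertion of Lemma~\ref{lem:flat} and in the definition of pits and peaks, weights are understood to be normalized.

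\section{Instances without a solution}\label{sec:no}

\begin{theorem}\label{thm:no}
If $I$ has no solution, then $\cS$ is strongly universal.
\end{theorem}

The tilted leg can create directed cycles. For most weights we remove the dangerous cycles by a small correction of the thresholds. When this is impossible, a pit and a peak supply the sink and the source. We need two lemmas.

Let $G_0$ be the plane graph $G$ without the edge $ab$. Its outer boundary is the \emph{pentagon} $a',a,c,b,b'$. A cycle $\gamma$ of $G_0$ is \emph{$\rho$-extreme} for $w$ if there are affine weights $f$ such that $|w-f|\le\rho$ on $\gamma$, and either $w\ge f$ on $V$ or $w\le f$ on $V$. The following lemma is proved in Appendix~\ref{app:flatten}.

\begin{lemma}\label{lem:flatten}
Suppose that every bounded face of $G_0$ is enclosed by a $0$-extreme cycle for $w$. Then there are flat weights $w'$ that agree with $w$ on the pentagon and on every cell that is bent for $w'$.
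\end{lemma}

Let $H$ be the hyperplane $t=1$. Let $\Omega$ be the open subset of $H$ on which the normalized weights have a pit and a peak of depth $\kappa\sigma/2$. For an antisymmetric function $\theta$ on the edges, $\theta(\gamma)$ is its sum along the oriented cycle $\gamma$.

\begin{lemma}\label{lem:theta}
Suppose that $I$ has no solution. There are $\rho\ge2^{-O^*(1)}$, $\Theta\le2^{O^*(1)}$ and antisymmetric functions $\theta^w$ on the edges of $G_0$, bounded by $\Theta$ and continuous in $w\in H$, such that
\begin{enumerate}[(a)]
\item $\theta^w$ vanishes on $a'a$, $ac$, $cb$ and $bb'$;
\item $\theta^w(\gamma)=0$ for every cycle $\gamma$ that is $\rho$-extreme for $w$;
\item $\theta^w_{a'b'}=1$ if $w\notin\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first solve the system for a fixed $w$. If $w\in\Omega$, take $\theta=0$. Suppose that $w\notin\Omega$ and there is no solution. By linear algebra, some linear combination of $\rho$-extreme cycles is supported on the pentagon and is nonzero on $a'b'$. It is then a nonzero multiple of the pentagon. Comparing winding numbers, we find that every bounded face of $G_0$ is enclosed by a $\rho$-extreme cycle.

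Choose one such cycle for each face, together with the sign of $w-f$. The conditions that $t=1$ and that these cycles be $0$-extreme form a rational linear system of polynomial size in the weights and the functions $f$. It is satisfied up to an error $\rho$. For a suitable $\rho=2^{-O^*(1)}$, Farkas' lemma and Cramer's rule show that it is feasible. By Hoffman's bound~\cite{Hof}, it has a solution $w^*$ within distance $2^{O^*(1)}\rho$ of $w$, where the factor does not depend on $\rho$.

Apply Lemma~\ref{lem:flatten} to $w^*$, and Lemma~\ref{lem:pit} to the resulting flat weights. These agree with $w^*$ on the outer cells, the pit, the peak and their neighbors. So $w^*$ has a pit and a peak of depth $\kappa\sigma$. For small enough $\rho$ this gives $w\in\Omega$, a contradiction.

Hence a solution exists, and by Cramer's rule there is one bounded by $\Theta$. For each $\gamma$, the weights for which it is $\rho$-extreme form a closed set, being a union of two projections of polyhedra. The set $H\setminus\Omega$ is closed as well. So a solution for $w$ remains a solution in a neighborhood of $w$. The conditions are convex in $\theta$, and a partition of unity finishes the proof.
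\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
For $w\in\R^V$ put $t=t(w)$. Let $\theta=\theta^{w/t}$ if $t\ne0$, and $\theta=0$ otherwise. Define
\begin{equation}\label{eq:h}
h_{ab}=w_b-w_a+\eps(w_c-w_a),\qquad h_{ij}=w_j-w_i+\eps t\,\theta_{ij}\ \text{ on }G_0 .
\end{equation}
These thresholds are continuous and satisfy the estimate in Lemma~\ref{lem:fix}. Since $h(-w)=-h(w)$, it suffices to find a sink at every point $x$.

Put $\varphi_i=w_i-v_i(x)$ and $s_{ij}=h_{ij}-\omega_{ij}(x)$, so that $i\to j$ means $s_{ij}<0$. From~\eqref{eq:h} and~\eqref{eq:t},
\begin{align}
s_{ab}+s_{bc}+(1+\eps)s_{ca}&=0,\label{eq:tri}\\
(1+\eps\mu)s_{a'a}+s_{ab}+(1+\eps\mu')s_{bb'}&=\varphi_{b'}-\varphi_{a'}+\eps t.\label{eq:pass}
\end{align}
Assume that there is no sink, and let $L$ be the minimum of $\varphi$ on $V\setminus\{a,b\}$.

We claim that $\varphi\ge L-\eps|t|$ everywhere. If $\min(\varphi_a,\varphi_b)<L$, the outgoing arc of the lower of these two cells must lie on $ab$. It cannot be that $\varphi_a\le\varphi_b$, for then $s_{ab}>0$. So $\varphi_b<\varphi_a$ and $s_{ab}>0$, which forces $\varphi_c>\varphi_a$. Hence $a\to a'$, and both $s_{a'a}$ and $s_{bb'}$ are positive. By~\eqref{eq:t} we have $\varphi_c-\varphi_a<t$. Therefore $\varphi_b>\varphi_a-\eps|t|>L-\eps|t|$, as claimed.

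Choose an outgoing arc at every cell. By~\eqref{eq:tri}, two consecutive arcs in the triangle $abc$ can be replaced by an arc on its third edge, so we may assume that no two chosen arcs are consecutive there. Follow the chosen arcs from a cell of $V\setminus\{a,b\}$ with value $L$ until a cycle $\gamma$ closes. This walk uses $ab$ only within a \emph{passage}, by which we mean the path $a',a,b,b'$ or its reverse.

An arc of $G_0$ raises $\varphi$ by less than $\Theta\eps|t|$. By~\eqref{eq:pass}, a passage raises it by less than $\eps|t|$. So the existence of $\gamma$ implies $t\ne0$. Moreover, all values on the walk are within $2^{O^*(1)}\eps|t|$ of $\min\varphi$. For the middle cells of a passage this follows from~\eqref{eq:pass}, whose three terms on the left have the same sign.

Suppose that $\gamma$ contains a passage and $w/t\in\Omega$. Then $\varphi/t$ is almost constant on the outer cells. Up to an additive constant, it therefore differs from the normalization of $w/t$ by at most $2^{O^*(1)}\eps$. So the pit or the peak, according to the sign of $t$, is a sink. This contradicts our assumption.

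If $\gamma$ contains a passage and $w/t\notin\Omega$, then the right side of~\eqref{eq:pass} equals $s_{a'b'}$. The edge $a'b'$ is thus directed like the passage and can replace it. In every remaining case we have a directed cycle $\gamma$ in $G_0$ that is $\rho$-extreme for $w/t$. The sum of $s_{ij}$ along it is negative, yet it equals $\eps t\,\theta(\gamma)=0$.
\end{proof}

\section{Instances with a solution}\label{sec:yes}

In this section we refine and complete $\cS$ to the fan $\F$. The construction of $\F$ does not use a solution of $I$; only the point set does. We identify fans on $K$ with their sections by $E$, and use $(X,Y)$ as Euclidean coordinates on $E$.

\subsection{A dissection and its redrawing}

Choose a direction that is not parallel to any segment between vertices of $\cS_0$. Cut each cell of $\cS$ along the chords in this direction through its vertices. This produces \emph{slabs}, which are triangles and trapezoids. Cut each trapezoid that is not a parallelogram into a triangle and a parallelogram, by a segment from an end of its shorter base. If two such segments would end at the same point of a common longer base, first split one of the two slabs by a further generic chord.

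We obtain a dissection $\T$ into triangles and parallelograms, called \emph{pieces}. Its vertices are all the corners, so a side of a piece may consist of several edges. For $\eps=0$, all coordinates arise from polynomially bounded integers by a bounded number of arithmetic operations. Hence lengths, areas and distances between disjoint faces are at least $1/O^*(1)$. This persists for our $\eps$, as the leg $ab$ is not parallel to another side of $a$ or $b$.

Each cell $i$ gets an \emph{anchor} $\pi_i$ on its boundary.
\begin{itemize}
\item For $a,b,b',a'$, it is the midpoint of the outermost edge of $\T$ on the leg $a'a$, $ab$, $bb'$, $b'a'$, respectively.
\item For $c$, it is the midpoint of the wall $ac$. For an inner cell adjacent to $a'$ or $b'$, it is the midpoint of such a common wall.
\item For any other inner cell, it is a vertex minimizing $(X+Y)/Z$.
\end{itemize}
We direct the legs away from $\partial K$, and orient $E$ so that each outer cell lies to the right of the leg carrying its anchor.

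\begin{lemma}\label{lem:redraw}
If $I$ has a solution, there are thresholds $h=O^*(1)$ with the following properties.
\begin{enumerate}[(i)]
\item For each interior ray there is $x$ such that $h_{ij}=\omega_{ij}(x)$ for all walls at that ray.
\item Each anchor $\pi_i$ lies on a wall with $h_{ij}<0$. If $i$ is outer, then $h_{ij}\le-\eps/5$. Otherwise $h_{ij}\le-\kappa\sigma/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be twice the ranks in a solution. Take the flat weights $w$ of Lemma~\ref{lem:flat}, and the thresholds~\eqref{eq:h} with $\theta=0$. They satisfy (i). They vanish on three legs, and $h_{ab}=\eps$. By~\eqref{eq:pass}, we can subtract $\omega_{ij}(x_0)$, with $x_0=O^*(\eps)$, so that
\[
h_{a'a}=h_{ab}=h_{bb'}=h_{b'a'}=\eps/(4+\eps\mu+\eps\mu').
\]
This preserves (i) and gives (ii) for the outer cells. For the other cells it suffices to find a wall at $\pi_i$ across which $w$ drops by at least $\kappa\sigma$. For anchors of the second kind this is clear.

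For an anchor of the third kind, work in the plane $Z=1$. Write the inward normal forms of the two sides at $\pi_i$ in the basis formed by the linear parts of $p$ and $\bar p$. No side of the cell has a direction strictly between the two needle directions, so neither form has coefficients of opposite signs. Their cone contains $X+Y$, which has two positive coefficients. This leaves two cases.

In the first case, one of the forms has two positive coefficients. Then $o$ enters the cell through that side. By Lemma~\ref{lem:shape}(v), the side lies on a line $\ell$ of the arrangement, and $\ell$ is not a needle. Thus $|\ell(o)|\ge1$, and by~\eqref{eq:jump} the weight drops by at least $\kappa$ when we leave through this side.

In the second case, the forms are positive multiples of those of $p$ and $\bar p$. The sides then lie on needles $p_k,\bar p_l$ of one gadget. One of $\alpha_k,\beta_l$ is at least $1$, and across that needle the weight drops by at least $2\kappa\sigma$.
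\end{proof}

The first paragraph of this proof works for every instance, with $u=0$, and it explains why Theorem~\ref{thm:no} needed a new argument. A convex function that is linear on the cells of $\cS$ has jumps $k_{ij}\omega_{ij}$ with $k_{ij}\ge0$. By (i), the sum of $k_{ij}h_{ij}$ vanishes around each interior ray, and hence over the four legs. So $k_{ij}=0$ on the legs, and the function is linear. Thus $\cS$ has no nontrivial regular coarsening.

Now move each wall of $\cS$ to the line $\omega_{ij}=\eta h_{ij}$ in $E$. By (i), the walls at a vertex stay concurrent. Move each cut parallel to itself along with the vertex at which it starts, and leave the additional chords in place. The other end of a cut is a new point in the interior of an edge, so it imposes no condition. This gives a dissection $\T'$ of $K\cap E$ with the same combinatorics and edge directions as $\T$, whose vertices have moved by $O^*(\eta)$. We write $T'$ for the new position of a piece $T$. By (ii), every cell has moved off its anchor.

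\subsection{The complete fan}

To \emph{frame} a convex polygon is to divide it into a smaller homothetic copy, with center of homothety in its interior, and one trapezoid along each side. This subdivision is regular. We subdivide each cell $C_i$ of $\cS$ in stages.
\begin{enumerate}[(1)]
\item Frame $C_i$ so that the inner copy lies within $O^*(\zeta)$ of $\pi_i$.
\item Cut the copy into its slabs, and frame each of them.
\item Cut the inner copy of each slab into its pieces, and frame each of them.
\item Regard the inner copy of a piece $T$ as an equilateral triangle or a square, by an affine map. Subdivide it by the Voronoi diagram of a triangular or square lattice whose shortest vectors are normal to its sides.
\end{enumerate}
The Voronoi cells whose sites are interior to the polygon form the \emph{reservoir} of $T$. Writing $|T|$ for area, we choose the mesh so that the reservoir has
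\[
r_T=N(|T|+\sqrt\eta)+O^*(\sqrt N)
\]
cells. Only $O^*(\sqrt N)$ cells in total are outside the reservoirs.

The perpendicular from a site to a side crosses only Voronoi edges parallel to that side. Continuing through the trapezoids of the frames, we get the following \emph{chain property}. If the pieces $T,U$ share an edge $e$, then each reservoir cell of $T$ is joined to each reservoir cell of $U$ by a chain of cells in which consecutive cells share a segment parallel to $e$. All these segments are crossed in the direction from $T$ to $U$.

The partition of $C_i$ is not yet face-to-face. Every step in it is defined by a maximum of affine functions. Following~\cite{AK}, give each final cell the function $\sum_k\xi^kf_k$, where $f_0,f_1,\dots$ are the functions selecting it at the successive steps, and take the maximum of these. This is a regular subdivision of $C_i$ that converges to the partition as $\xi\to0$.

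Near a generic point of a segment shared by two cells, their two functions exceed all others for small $\xi$. So these cells still share a wall, whose line converges to that of the segment. All data have polynomial bit length, so our choice of $\xi$ is small enough. Each side of $C_i$ remains a full side of its trapezoid. Hence the subdivisions of the cells fit together face-to-face.

Finally, add the seven cones spanned by $-(1,1,1)$ and the boundary edges of $\cS$. The result is the complete fan $\F$. It can be computed in polynomial time.

\subsection{A point set without a covering assignment}

\begin{theorem}\label{thm:yes}
If $I$ has a solution, there is a multiset for which no assignment to $\F$ satisfies the overlapping conditions.
\end{theorem}

Let $M=O^*(\sqrt N)$ be the number of cells of $\F$ outside the reservoirs. Let $\deg T$ be the number of edges of $T$ that are not on $\partial K$. To \emph{twist} a point $x\in E$ is to add $\eps^2x^\perp$ to it, where $x^\perp$ is $x$ turned clockwise by a right angle. The multiset consists of
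\begin{itemize}
\item the \emph{grid points}, which are the points of $N^{-1/2}\mathbb Z^2$ in $K\cap E$;
\item $2N^{3/4}$ \emph{markers} at the twisted midpoint of each interior edge of $\T'$;
\item $M+1$ \emph{probes} at each twisted interior vertex of $\T'$, and $M+1$ at the origin of $\R^3$;
\item $r_T-\lfloor N|T'|\rfloor-N^{3/4}\deg T$ \emph{fillers} at the centroid of each $T'$.
\end{itemize}
Each number of fillers is of order $N\sqrt\eta$. We adjust one of them by $O^*(\sqrt N)$ so that there are as many points as cells.

Suppose that some assignment satisfies the overlapping conditions. Whenever a copy of the origin is assigned to a cell inside $C_i$, replace it by $\pi_i$. Then all points assigned inside $K$ lie in $K\cap E$.

We claim that along a chain, the coordinate normal to $e$ of the assigned points does not decrease. At a wall of $\cS$ this holds because an anchor lies weakly on the side of its own cell. The other walls of the chain pass within $O^*(\zeta)$ of the anchor, so their forms almost vanish there, as they do at the origin. For these walls the claim therefore holds up to an error $2^{O^*(1)}\zeta$. The points and the direction of $e$ are rational, with a polynomial bound on their bit length that does not depend on $\zeta$. So the claim holds exactly.

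For a side $s$ of $T'$, let $g_{T,s}$ be the largest signed distance beyond $s$ of a point in the reservoir of $T$. We write $g_{T,e}=g_{T,s}$ for the edges $e\subset s$. We have shown that
\begin{equation}\label{eq:g}
g_{T,e}+g_{U,e}\le0\ \text{ on interior edges},\qquad g_{T,e}\le0\ \text{ on }\partial K .
\end{equation}
Let $T^g$ be $T'$ with its sides shifted outwards by these amounts, and put $L_T=\sum_s|s|\,g_{T,s}$. The polygon $T^g$ contains the points of the reservoir, and Minkowski's inequality reads
\begin{equation}\label{eq:mink}
\sqrt{|T^g|/|T'|}\le1+\frac{L_T}{2|T'|}.
\end{equation}
For a triangle this is an equality. For a parallelogram it compares the geometric and arithmetic means of the two factors by which the sides are stretched.

\begin{lemma}\label{lem:force}
Suppose that the reservoir of each $T$ holds at least $N(|T'|-\Delta)$ grid points, where $N^{-1/2}\le\Delta\le1$. Then $|L_T|=O^*(\Delta)$ and $|g_{T,s}|=O^*(\Delta^{1/4})$ for all $T$ and $s$.
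\end{lemma}

\begin{proof}
Counting grid points gives $|T^g|\ge|T'|-O^*(\Delta)$, so $L_T\ge-O^*(\Delta)$ by~\eqref{eq:mink}. On the other hand, $\sum_TL_T$ is the sum of the nonpositive quantities in~\eqref{eq:g}, weighted by the edge lengths. Hence all those quantities and all $L_T$ are $O^*(\Delta)$ in absolute value.

Now~\eqref{eq:mink} is tight up to $O^*(\Delta)$, so the stretching factors are $1+O^*(\sqrt\Delta)$. Thus $T^g$ is close to a translate $T'+\tau_T$. If $n_s$ is the outer unit normal, then $g_{T,s}=\langle n_s,\tau_T\rangle+O^*(\sqrt\Delta)$.

The reservoir of $T$ holds all but $O^*(\Delta N)$ of the grid points in $T^g$. Together, the reservoirs hold all but $O^*(\Delta N)$ of the grid points, each at most once. Summing $\|x\|^2$ over them and using the divergence theorem, we obtain
\begin{align*}
O^*(\sqrt\Delta)&=\sum_T\Bigl(\int_{T'+\tau_T}\|x\|^2-\int_{T'}\|x\|^2\Bigr)\\
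&=\sum_T|T'|\,\|\tau_T\|^2+\sum_{T,s}\langle n_s,\tau_T\rangle\int_s\|x\|^2 .
\end{align*}
Grouped by edges, the last sum is $O^*(\sqrt\Delta)$. Hence $\|\tau_T\|=O^*(\Delta^{1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yes}]
Only $O^*(N\sqrt\eta)$ points are not grid points. By Lemma~\ref{lem:force}, each point in the reservoir of $T$ is within $O^*(\eta^{1/8})$ of $T'$. So this reservoir can hold only its own fillers, the markers of its own edges, and those vertex probes that belong to vertices on its boundary. It holds all but at most $M$ of its fillers. If it holds $k_{T,e}$ markers of $e$, then the number of its grid points is
\begin{equation}\label{eq:count}
N|T'|-\sum_e\bigl(k_{T,e}-N^{3/4}\bigr)+O^*(\sqrt N).
\end{equation}
A second application of Lemma~\ref{lem:force} gives $|L_T|=O^*(N^{-1/4})$ and $|g_{T,s}|=O^*(N^{-1/16})$.

For an interior edge $e$ of $T$ define the flux
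\[
J_{T,e}=N|e|\,g_{T,e}+k_{T,e}-N^{3/4}.
\]
By~\eqref{eq:g}, $J_{T,e}+J_{U,e}\le0$. Squaring~\eqref{eq:mink} gives $|T^g|\le|T'|+L_T+O^*(N^{-1/2})$. With~\eqref{eq:count} and~\eqref{eq:g}, this yields $\sum_eJ_{T,e}\ge-O^*(\sqrt N)$. Summing over $T$, we see that all these inequalities are tight up to $O^*(\sqrt N)$.

Thus $J$ is within $O^*(\sqrt N)$ of a circulation in the dual graph of $\T'$. By planarity, there is a function $\psi$ on the vertices, vanishing on $\partial K$, such that
\[
J_{T,e}=\psi(x)-\psi(x')+O^*(\sqrt N)
\]
whenever the interior edge $e$ runs from $x$ to $x'$ with $T$ on its left.

Let $x$ maximize $\psi$. Consider an interior edge $e$ directed away from $x$, with $T$ on its left and $U$ on its right. Then $J_{T,e}\ge-O^*(\sqrt N)$. So either $k_{T,e}>0$ or $g_{T,e}\ge N^{-1/4}/O^*(1)$. In both cases the reservoir of $T$ holds a point at least as far to the right as the markers of $e$. By~\eqref{eq:g},
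\begin{itemize}
\item[$(*)$] the reservoir of $U$ holds no point strictly to the left of the line that is parallel to $e$ and passes through its markers.
\end{itemize}

Suppose that $x$ is an interior vertex. Because of the clockwise twist, its probes are strictly to the left of this line for every edge leaving $x$. Every piece at $x$ is on the right of some such edge. So no reservoir holds any of these $M+1$ probes, which is impossible.

Hence the maximum is attained on $\partial K$, and $(*)$ applies to the outermost edge of each leg. Some copy of the origin was assigned to the reservoir of a piece $U\subset C_i$, where it has become $\pi_i$. If $i$ is not outer, Lemma~\ref{lem:redraw} puts $\pi_i$ at distance at least $\eta/O^*(1)$ from $U'$. This contradicts $|g_{U,s}|=O^*(N^{-1/16})$.

If $i$ is outer, then $\pi_i$ is within $O^*(\eta)$ of the midpoint of the outermost edge $e$ of its leg. So $U$ is the piece on the right of $e$. By Lemma~\ref{lem:redraw}, $\pi_i$ lies at least $\eta\eps/O^*(1)$ to the left of $e$, whereas the markers are within $O(\eps^2)$ of $e$. This contradicts $(*)$.
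\end{proof}

\section{The complexity of universality}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
The cone $K$ and the three cones spanned by its facets and $-(1,1,1)$ form a regular fan. The fan $\F$ splits each of these three cones by planes through a common ray, which is a regular subdivision. It splits $K$ by $\cS$, followed by regular subdivisions of the cells. Part (i) therefore follows from Theorem~\ref{thm:no} and Lemma~\ref{lem:comp}.

Part (ii) is Theorem~\ref{thm:yes}. Violating an overlapping condition is an open property, so the points can be made distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:red} gives hardness for $d=3$. The fan $\F\times\R^{d-3}$ is universal exactly when $\F$ is, which settles $d>3$.

For fixed $d$, whether an assignment is covering can be read off in polynomial time from the arrangement of the translated facet hyperplanes. The answer depends only on the signs of minors of order at most $d+1$, each of which is constant or linear in the points. Over all assignments, only polynomially many such linear forms occur. So if some multiset has no covering assignment, there is one of polynomial bit length. Hence universality is in $\Pi_2^p$.
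\end{proof}

Jaume and Rote~\cite{JR} also study \emph{directional graphs}, whose edges carry vectors. An embedding of such a graph in a point set is a bijection that satisfies the overlapping conditions given by these vectors. Applying Theorem~\ref{thm:red} to the graph of $\F$, labeled by the wall normals, gives the following.

\begin{corollary}
It is $\mathrm{coNP}$-hard to decide whether a three-dimensional directional graph can be embedded in every point set of its size, even if the underlying graph is planar.
\end{corollary}

\section{Concluding remarks and open problems}

All complete fans are universal in dimension at most two, while from dimension three on universality is coNP-hard. So no extension of Theorem~\ref{thm:JR} by liftings, hierarchies or other short certificates can reach all universal fans, unless $\mathrm{NP}=\mathrm{coNP}$.

We have not determined the exact complexity. It remains open whether universality is $\Pi_2^p$-complete, and in particular whether non-universal fans always have short certificates. Our construction relies on cells with many sides, and it leaves the case of simplicial fans open as well.

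\appendix

\section{Proof of Lemma~\ref{lem:shape}}\label{app:shape}

\paragraph{General position.}
First set $\lambda=\nu=0$, so that the needles of a gadget coincide in an \emph{axis}. We require that there be no other coinciding lines and no unintended triple points. We also require that a center lie only on its own axis, that no crossing have $X=0$ or $Y=0$, and that no line contain $(0,0,1)$.

Each forbidden event is an affine equation in the parameters, and none holds identically. Distinct carriers, equation points, axes and the spare line have independent parameters, and so do any two lines through one equation point. The height of a horizontal depends on the parameter of its carrier, and as a function of the parameters it determines the pair of lines that it ties. A center can slide along its axis without moving any line.

There are polynomially many events. Take $R$ larger than their number, and fix the integer parameters one at a time, avoiding each equation when its last parameter is fixed. The crossings then have coordinates of size $O(R)$ with bounded denominators.

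Now give $\lambda$ and $\nu$ their values. Needles of one gadget cross only within $O(\nu/\lambda)$ of its center, where no other line passes. Needles of different gadgets cross only at distance $\Omega(1/\lambda)$, in a direction close to $\pm o$. All other crossings move only slightly, and no new triple point arises among them.

\paragraph{The fan.}
The function $\Phi$ is convex and homogeneous, with a polynomial Lipschitz constant $C_0$ that does not depend on $\kappa$. It vanishes at $e_1$ and $e_2$. Because of the spare line, it is negative strictly between them, and $\Phi(o)\le-2$. Hence $\Phi\le O(C_0)\max(-X,-Y,-Z)$ for $Z\le0$, and $|\Phi|=O(C_0R)$ on the two half-strips. This gives (i).

For $\kappa=\delta=0$, the section by $E$ is the parallelogram with vertices $(0,0,1)$, $e_1$, $(1,1,-1)$, $e_2$. It has the diagonal $e_1e_2$ and four legs pointing away from its center. For small $\kappa,\delta>0$, the three-valent vertices persist, and the ties at $e_1$ and $e_2$ are preserved exactly. At a point common to $a'$ and $c$, comparison with $v_a$ and $v_{b'}$ gives $Y\ge X=Z\ge0$. Then $-X\ge\kappa\Phi\ge-O(\kappa C_0)X$ forces $X=0$. So $a'$ and $c$ meet only at $e_2$, and likewise $b'$ and $c$ meet only at $e_1$. This gives (ii).

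The inner region misses neighborhoods of $\pm o$ of radius $\Omega(1/C_0)$. Together with the previous paragraph on general position, this gives (iv). Every other crossing is strictly inside the inner region if $X,Y>0$, and strictly outside otherwise. The vertex where $a'$, $b'$ and the inner region meet is within $O(\kappa C_0)$ of $(0,0,1)$, so it lies on no line. Thus only three forms tie at the remaining vertices, which gives (iii).

Finally, an inner form satisfies $\|v_i\|\le\kappa C_0$ and $v_i(o)\le\kappa\Phi(o)\le-2\kappa$, while $v_c$ is constant on the plane $Z=1$. This gives (v). \qed

\section{Proof of Lemma~\ref{lem:flatten}}\label{app:flatten}

Let $\Pi$ be the convex hull of the forms $v_i$. Affine weights are affine functions on $\Pi$. The bounded faces of $G_0$ are facets of $\Pi$, and they form a disc $D\subset\partial\Pi$ bounded by the pentagon. The other facets are the triangle $abc$ and two triangles on the outer cells.

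For an affine function $f$ with $w\ge f$ or $w\le f$, let $V_f=\{i:w_i=f_i\}$. Form a graph on $V_f$ from the edges of $G_0$ and the diagonals of those facets of $D$ whose vertices all lie in $V_f$. An \emph{$f$-loop} is an induced cycle of this graph that is not contained in a facet of $\Pi$.

A loop has at most two vertices in any clique. So it is a simple closed curve in $D$, and it meets each face of $D$ with all vertices in $V_f$ in a convex set. A loop through $a$ contains $a'$ and $c$: only one facet of $D$ contains $a$, and if that facet were a clique, the loop would have three vertices in it. Similarly, a loop through $b$ contains $b'$ and $c$.

Every cycle is a sum modulo $2$ of induced cycles. By hypothesis, every facet of $D$ on which $w$ is not affine is therefore inside a loop.

We claim that the open insides of an $f$-loop $\gamma$ and an $f'$-loop $\gamma'$ are nested or disjoint if $f\ne f'$. It suffices to show that one loop lies in the closure of one side of the other. If $f-f'$ changes sign on $\Pi$, then $f$ and $f'$ bound $w$ from the same side. The loops then lie in the two different closed caps cut from $\partial\Pi$ by the plane $f=f'$, and the claim follows.

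Otherwise $f=f'$ defines a proper, possibly empty, face $\Psi$ of $\Pi$, which contains $\gamma\cap\gamma'$. The two functions bound $w$ from opposite sides, since otherwise one loop would lie in $\Psi$. So all vertices of $\Psi$ belong to $V_f\cap V_{f'}$. If $\Psi\not\subset D$, then $\Psi$ contains neither $\{a',a,c\}$ nor $\{b',b,c\}$, so neither $a$ nor $b$ lies on both loops. In that case we replace $\Psi$ by the face spanned by its other vertices, which lies in $D$. Now both loops meet $\Psi$ in convex sets, so $\gamma\cap\gamma'$ is convex. Hence $\gamma'\setminus\gamma$ is connected and lies on one side of $\gamma$. This proves the claim.

Keep the loops with maximal insides, choosing one function for each such curve. Two of them whose insides overlap have the same function. Define $w'_i=f_i$ if $i$ is strictly inside a kept $f$-loop, and $w'_i=w_i$ otherwise. This does not change the weights on the pentagon.

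If a facet of $D$ is inside a kept $f$-loop, then $w'=f$ on all its vertices. If it is inside no kept loop, then $w$ is affine on it. In that case a vertex of the facet can be strictly inside a kept $f$-loop only if the loop uses a diagonal of the facet, and then $w=f$ on the facet. So $w'=w$ there. Thus $w'$ is flat.

Finally, suppose that $w'_i\ne w_i$. Then $i$ is strictly inside a kept $f$-loop and $i\notin V_f$. The loop uses no diagonal of a facet at $i$, so all these facets are inside it. Hence $w'=f$ on $i$ and its neighbors, and $i$ is not bent for $w'$. \qed

\end{document}
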